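\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\bb}{\bm{\beta}}
\newcommand{\bs}{\bm{s}}
\newcommand{\ba}{\bm{a}}
\newcommand{\Cov}{\mathsf{C}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A short derivation of the structure constants of\\ boundary Liouville theory without bulk potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a new proof of the formulas of Remy and Zhu for the bulk-boundary correlator and the boundary two-point and three-point functions of Liouville theory without bulk potential, in their full range of parameters. We first compute the joint moments of the masses that Gaussian multiplicative chaos gives to the three boundary arcs. These moments are products of double gamma functions, and their shift equations follow from the BPZ equation by the law of sines. The three-point function is a Mellin--Barnes integral of this product, and the other two constants are a residue and a special value of it. No operator product expansion or reflection principle is used. The known formulas on the circle and on the interval are recovered along the way.
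\end{abstract}

\tableofcontents

\section{Introduction and main results}

Liouville conformal field theory goes back to Polyakov \cite{Pol}. It was constructed by probabilistic means on the sphere in \cite{DKRV} and on the disk in \cite{HRV}. Exact expressions for the structure constants on the disk were predicted in \cite{FZZ,Hos,PT}. When the Liouville potential is carried by the boundary alone, these constants are fractional moments of a one-dimensional Gaussian multiplicative chaos (GMC). Remy and Zhu \cite{RZ} proved the predictions in this case, and with them a conjecture of Ostrovsky \cite{Ost}.

Their proof derives shift equations from the differential equations of Belavin, Polyakov and Zamolodchikov (BPZ) \cite{BPZ}, as in the proof of the DOZZ formula \cite{KRV}. Its difficulty has two sources. First, the shift equations are read off from subleading terms of the solutions by operator product expansions. The expansion ``with reflection'' requires fine estimates on complex-valued GMC integrals. Second, the shift equations for the three-point function have three terms, and they move the cosmological constants together with the weights. Solving them takes a meromorphic continuation in six variables and a matrix uniqueness argument. The proof also takes as inputs the exact formulas on the circle \cite{Remy} and on the interval \cite{RZint}.

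The aim of this paper is to prove the same theorems without these steps and inputs. The three-point function has the form $\E[(\mu_1L_1+\mu_2L_2+\mu_3L_3)^p]$, where $L_j$ is the mass of the $j$-th arc. The BPZ equation uses only the homogeneity of the function under the expectation, so we apply it to a monomial $L_1^{s_1}L_2^{s_2}L_3^{s_3}$. The phases that used to rotate the $\mu_j$ now factor out. The leading terms of a solution at $0$, $1$ and $\infty$ then give one complex linear relation between three real numbers, and this determines their ratios.

\subsection{Probabilistic definitions}

Fix $\gamma\in(0,2)$ and set
\[
b=\frac\gamma2,\qquad Q=b+\frac1b,\qquad |x|_+=\max(|x|,1),\qquad h(x)=2\ln|x|_+ .
\]
Let $X$ be the Gaussian free field on the upper half-plane $\HH$ with covariance
\[
\Cov(x,y)=\ln\frac{1}{|x-y||x-\bar y|}+h(x)+h(y).
\]
Its chaos on $\R$ is $M(dx)=\lim_{\epsilon\to0}e^{bX_\epsilon(x)-\frac{b^2}{2}\E[X_\epsilon(x)^2]}dx$, where $X_\epsilon$ is a mollification of $X$.

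We place weights $\bb=(\beta_1,\beta_2,\beta_3)\in(-\infty,Q)^3$ at the points $0,1,\infty$ and write $\bar\beta=\beta_1+\beta_2+\beta_3$. The arcs $I_1=(-\infty,0)$, $I_2=(0,1)$, $I_3=(1,\infty)$ have masses
\[
L_j=\int_{I_j}\frac{|x|_+^{b\bar\beta-2}}{|x|^{b\beta_1}|x-1|^{b\beta_2}}\,M(dx).
\]
These have finite moments of every real order below
\[
p_*(\bb)=\frac1{b^2}\wedge\min_j\frac{Q-\beta_j}{b}.
\]

Complex numbers $\mu_1,\mu_2,\mu_3$ satisfy the \emph{half-space condition} if $\mu_j\in\overline{\mathcal H}$ and $\mu_1+\mu_2+\mu_3\in\mathcal H$ for some open half-plane $\mathcal H$ that contains $(0,\infty)$ and has $0$ on its boundary. For a pair $\mu_1,\mu_2$ one sets $\mu_3=0$. Powers and logarithms are principal. For $\mu_j\neq0$ we put $\sigma_j=\frac Q2+\frac{\ln\mu_j}{2i\pi b}$. The following is \cite[Definition 1.5]{RZ} in this notation.

\begin{definition}[Structure constants]\label{def}\leavevmode
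\begin{itemize}
\item For $\beta<Q$, $b-\alpha<\frac\beta2<\alpha$ and $p=\frac1b(Q-\alpha-\frac\beta2)$,
\[
\overline G(\alpha,\beta)=\E\bigg[\bigg(\int_\R\frac{|x|_+^{2b\alpha+b\beta-2}}{|x-i|^{2b\alpha}}M(dx)\bigg)^p\bigg].
\]
\item For $\beta_j<Q$, $p=\frac1b(Q-\frac{\bar\beta}2)<p_*(\bb)$, and under the half-space condition,
\[
\overline H^{(\beta_1,\beta_2,\beta_3)}_{(\mu_1,\mu_2,\mu_3)}=\E\big[(\mu_1L_1+\mu_2L_2+\mu_3L_3)^p\big].
\]
\item For $b<\beta_2<\beta<Q$, and under the half-space condition,
\begin{equation}\label{defR}
\overline R(\beta,\mu_1,\mu_2)=\frac1{2(Q-\beta)}\lim_{\beta_3\downarrow\beta-\beta_2}(\beta_2+\beta_3-\beta)\,\overline H^{(\beta,\beta_2,\beta_3)}_{(\mu_1,\mu_2,\mu_3)}.
\end{equation}
\end{itemize}
\end{definition}

We will prove that the limit \eqref{defR} exists and does not depend on $\beta_2$ or $\mu_3$.

\subsection{Main theorems}

Let $\Gamma_b$ be the double gamma function and $S_b(x)=\Gamma_b(x)/\Gamma_b(Q-x)$ the double sine function, see Section \ref{sec:special}. Set
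\[
K=\frac{2\pi b^{1-b^2}}{\Gamma(1-b^2)},\qquad \sigma_{jk}=\sigma_j-\sigma_k .
\]
With $p=\frac1b(Q-\frac{\bar\beta}2)$, the expression of \cite{RZ} for the three-point function is
\begin{align}\label{defI}
\mathcal I={}&\frac{2\pi bK^p}{\Gamma(-p)}\,
\frac{\Gamma_b(2Q-\frac{\bar\beta}2)\Gamma_b(\frac{\beta_1+\beta_3-\beta_2}2)\Gamma_b(Q-\frac{\beta_1+\beta_2-\beta_3}2)\Gamma_b(Q-\frac{\beta_2+\beta_3-\beta_1}2)\,e^{\frac{i\pi}2\mathcal E}}
{\Gamma_b(Q)\,S_b(\frac{\beta_1}2+\sigma_{12})\,S_b(\frac{\beta_3}2+\sigma_{31})\prod_j\Gamma_b(Q-\beta_j)}\\
&\times\int_{\mathcal C}\frac{S_b(Q-\frac{\beta_2}2+\sigma_{32}+r)S_b(\frac{\beta_3}2+\sigma_{31}+r)S_b(Q-\frac{\beta_3}2+\sigma_{31}+r)}
{S_b(Q+\frac{\beta_1-\beta_2}2+\sigma_{31}+r)S_b(2Q-\frac{\beta_1+\beta_2}2+\sigma_{31}+r)S_b(Q+r)}
e^{i\pi(\sigma_{23}-\frac{\beta_2}2)r}\frac{dr}i,\nonumber
\end{align}
where
\begin{align*}
\mathcal E={}&-(2Q-\tfrac{\beta_1}2-\sigma_1-\sigma_2)(Q-\tfrac{\beta_1}2-\sigma_1-\sigma_2)+(Q+\tfrac{\beta_2}2-\sigma_2-\sigma_3)(\tfrac{\beta_2}2-\sigma_2-\sigma_3)\\
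&+(Q+\tfrac{\beta_3}2-\sigma_1-\sigma_3)(\tfrac{\beta_3}2-\sigma_1-\sigma_3)-2\sigma_3(2\sigma_3-Q).
\end{align*}
The contour $\mathcal C$ runs from $-i\infty$ to $i\infty$, with the poles of the numerator on its left and the zeros of the denominator on its right. The next two statements are Theorems 1.7 and 1.8 of \cite{RZ}.

\begin{theorem}[Bulk-boundary correlator]\label{thG}
For $\gamma\in(0,2)$, $\beta<Q$, $b-\alpha<\frac\beta2<\alpha$ and $p=\frac1b(Q-\alpha-\frac\beta2)$,
\begin{equation}\label{eqG}
\overline G(\alpha,\beta)=\bigg(\frac{2^{b(\frac\beta2-\alpha)}\,2\pi}{\Gamma(1-b^2)}\bigg)^p\,
\frac{\Gamma(1-b^2p)\Gamma_b(\alpha-\frac\beta2)\Gamma_b(\alpha+\frac\beta2)\Gamma_b(Q-\frac\beta2)^2}{\Gamma_b(Q-\beta)\Gamma_b(\alpha)^2\Gamma_b(Q)}.
\end{equation}
\end{theorem}

\begin{theorem}[Boundary two-point and three-point functions]\label{thH}
Let $\gamma\in(0,2)$. In the whole range of Definition \ref{def},
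\begin{equation}\label{eqH}
\overline H^{(\beta_1,\beta_2,\beta_3)}_{(\mu_1,\mu_2,\mu_3)}=\mathcal I,
\end{equation}
and, with $p=\frac1b(Q-\beta)$,
\begin{equation}\label{eqR}
\overline R(\beta,\mu_1,\mu_2)=\frac{(2\pi)^{p-\frac12}\,b^{\frac12-b^2p}}{(Q-\beta)\Gamma(1-b^2)^p}\,
\frac{\Gamma_b(\beta-b)\,e^{i\pi(\sigma_1+\sigma_2-Q)(Q-\beta)}}{\Gamma_b(Q-\beta)S_b(\frac\beta2+\sigma_{12})S_b(\frac\beta2-\sigma_{12})}.
\end{equation}
If some $\mu_j$ vanishes, the right hand sides are read as limits when $\mu_j\to0$ in $\overline{\mathcal H}$.
\end{theorem}

Both theorems will be deduced from a product formula. For $\bs\in\R^3$ write $p=s_1+s_2+s_3$, and consider the five-dimensional convex set
\[
\mathcal D=\Big\{(\bb,\bs):\ \beta_j<Q,\quad \bar\beta+2bp=2Q,\quad \textstyle\sum_j\max(s_j,0)<p_*(\bb)\Big\}.
\]
Indices are taken modulo $3$, so the weight $\beta_j$ sits between the arcs $I_j$ and $I_{j+1}$.

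\begin{theorem}[Joint moments]\label{thm}
For $\gamma\in(0,2)$ and $(\bb,\bs)\in\mathcal D$,
\begin{equation}\label{eqm}
\E\big[L_1^{s_1}L_2^{s_2}L_3^{s_3}\big]=\mathcal N\prod_{j=1}^3\frac{b\,\Gamma(1+s_j)}{S_b(b+bs_j)\,S_b(\beta_j+bs_j+bs_{j+1})},
\end{equation}
where
\[
\mathcal N=K^p\,\frac{\Gamma_b(Q+bp)}{\Gamma_b(Q)}\prod_{j=1}^3\frac{\Gamma_b(\beta_j+bp)}{\Gamma_b(Q-\beta_j)}.
\]
\end{theorem}

\subsection{Discussion and link with previous works}

The case $\beta=0$ of Theorem \ref{thG} is the formula of Fyodorov and Bouchaud \cite{FB}, first proved in \cite{Remy}. The interval formula of \cite{RZint} is recovered in Section \ref{sec:norm}. The theory with a bulk potential was solved in \cite{ARSZ}, by combining the scheme of \cite{RZ} with the mating of trees, and we do not treat it. Nor do we use or reprove the description of $\overline R$ by conditioned Brownian motions in \cite[Section 1.3]{RZ}.

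When the $s_j$ are nonnegative integers, the left hand side of \eqref{eqm} is a Coulomb gas integral. Such integrals are related to Selberg's by the sine factors of Dotsenko and Fateev \cite{DF}. We do not know of an earlier statement of \eqref{eqm} for real exponents, although it is a Mellin transform of \eqref{eqH}.

Several ideas are borrowed. The use of two incommensurable shifts is due to Teschner \cite{Tes} and was made rigorous in \cite{KRV}. Our proof of analyticity in the weights is a version of the one in \cite{KRV}. The insertion $(t-x)^{b\chi}$ and its hypergeometric equation come from \cite{RZint,RZ}, and we derive the equation by an integration by parts in the manner of Aomoto \cite{Aom}. That a point of weight $\gamma$ behaves as a point sampled from the boundary measure is a known principle, see \cite{AHS}. Section \ref{sec:norm} combines the last step of Selberg's proof of his integral (see \cite{FW}) with the convexity argument of Bohr and Mollerup, and removes the arcsine average of the field as in \cite{RZint}. Section \ref{sec:G} is a form of Cardy's method of images \cite{Car}.

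\subsection{Outline of the proof}

Let $\rho$ be the ratio of the two sides of \eqref{eqm}.
\begin{itemize}
\item \textbf{Shift equations.} The BPZ equation gives two-term shift equations in $\bb$ at fixed $\bs$, with steps $b$ and $1/b$. Hence $\rho$ does not depend on $\bb$.
\item \textbf{A typical point.} We may therefore choose $\beta_2=\gamma$ and $\beta_1=\beta_3$. The point $1$ then splits $L_2+L_3$ uniformly, which shows that $\rho$ depends only on $p$.
\item \textbf{Convexity.} On the unit interval one sees that $\ln\rho$ is periodic and convex, so $\rho=1$.
\item \textbf{Structure constants.} A Mellin--Barnes integral gives $\overline H$. Two pinchings of its contour give $\overline R$ and $\overline G$.
\end{itemize}
The first three steps occupy Section \ref{sec:joint} and the last one Sections \ref{sec:H} and \ref{sec:G}. The BPZ equation is proved in Section \ref{sec:BPZ}. The appendix lists the standard facts that we quote and proves the auxiliary lemmas.

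\section{The joint moments of the three arcs}\label{sec:joint}

Call $m(\bb,\bs)$ and $\widehat m(\bb,\bs)$ the left and right hand sides of \eqref{eqm}, and set
\[
P_j=Q-\beta_j,\qquad E_j=P_j-bp,\qquad D_j=P_j-bs_j-bs_{j+1}.
\]
Then $\widehat m=\mathcal N\prod_j\varphi(s_j)S_b(D_j)$, where by the shift equations \eqref{shifts}
\begin{equation}\label{phi}
\varphi(s):=\frac{b\,\Gamma(1+s)}{S_b(b+bs)}=\frac{2\pi b\,S_b(-bs)}{\Gamma(-s)}=b^{-s}\,\frac{\Gamma_b(Q)\,\Gamma_b(\frac1b-bs)}{\Gamma_b(\frac1b)\,\Gamma_b(Q+bs)}.
\end{equation}
On $\mathcal D$ the numbers $P_j,E_j,D_j$ are positive, with $\sum P_j=Q+2bp$ and $\sum D_j=Q$. It follows that
\begin{equation}\label{positive}
Q+bp,\qquad \beta_j+bp=E_{j+1}+P_{j+2},\qquad Q+bs_j=(P_j-bs_{j+1})+D_{j+1}+D_{j+2}
\end{equation}
are positive too. So $\widehat m$ is positive and real analytic on $\mathcal D$. By Lemma \ref{analytic}, so is $\rho=m/\widehat m$.

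\begin{proposition}\label{steps}
Assume $b^2\notin\mathbb Q$. Then \textup{(a)} $\rho$ depends only on $\bs$, \textup{(b)} $\rho$ depends only on $p$, and \textup{(c)} $\rho=1$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm}]
Only rational $b^2$ remains. By analyticity it suffices to treat the open part of $\mathcal D$ where $s_j>0$, $p<1$ and $\beta_j<1/b$. It is not empty, since it contains $s_j=p/3$, $\beta_j=\frac23(Q-bp)$ for $p$ slightly below $1$. There the densities defining the $L_j$ depend continuously on $(b,\bb)$ in $L^1(dx)$. By Lemma \ref{cont} the $L_j$ are then continuous in $L^1(\mathbb P)$. Since $\prod L_j^{s_j}\le1+\sum L_j$, the moment $m$ is continuous in $(b,\bb)$. We conclude by approximating $b$, adjusting $\beta_3$ to keep $\bar\beta+2bp=2Q$.
\end{proof}

The following notation hides the normalization $h$ of the field. Let $f$ be a function of a measure on $\R$, positively homogeneous of degree $p\in\R$. We write
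\[
M_p=e^{-b^2(p-1)h}M,\qquad \langle f(M)\rangle=\E[f(M_p)],
\]
whenever $f(M_p)$ is nonnegative or integrable. On $\mathcal D$ we have $b\bar\beta-2=-2b^2(p-1)$, so
\[
m(\bb,\bs)=\Big\langle\prod_j\Big(\int_{I_j}|x|^{-b\beta_1}|x-1|^{-b\beta_2}M(dx)\Big)^{s_j}\Big\rangle .
\]
The bracket behaves as if the covariance were exactly $-2\ln|x-y|$. This is the content of the next lemma, proved in Section \ref{sec:facts}.

\begin{lemma}\label{rules}
Let $f$ be homogeneous of degree $p$.
\begin{enumerate}
\item[(i)] For a compact interval $J$, there is a Gaussian field on $J$ with covariance $2\ln\frac{|J|}{4|x-y|}$. Let $M^J$ be its chaos. If $f$ depends only on the restriction of the measure to $J$, then $\langle f(M)\rangle=(4/|J|)^{b^2p(p-1)}\,\E[f(M^J)]$.
\item[(ii)] If $T(x)=rx+x_0$ with $r\ne0$, then $\langle f(M)\rangle=|r|^{bp(Q-bp)}\langle f(T_*M)\rangle$.
\item[(iii)] If $g(x,\cdot)\geq0$ is homogeneous of degree $p-1$, then
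\[
\Big\langle\int g(x,M)\,M(dx)\Big\rangle=\int\big\langle g(x,|\cdot-x|^{-2b^2}M)\big\rangle\,dx .
\]
\end{enumerate}
\end{lemma}

\subsection{The shift equations}\label{sec:shift}

Let $\chi\in\{b,1/b\}$ and $c=b\chi\in\{b^2,1\}$. Consider parameters satisfying
\begin{equation}\label{range}
\beta_j<Q,\qquad s_j<0,\qquad \bar\beta+2bp=2Q+\chi .
\end{equation}
Then $(\bb-\chi e_j,\bs)\in\mathcal D$ for each coordinate vector $e_j$. Set
\[
\lambda_j=\chi P_j,\qquad \omega=cp,\qquad \theta_j=\pi\chi D_j,\qquad g_j=\Gamma(\lambda_j)\Gamma(1-\lambda_j+\omega).
\]
Since $\chi(Q-\chi)=1$, we have $\sum\lambda_j=1+2\omega<1$ and $\sum\theta_j=\pi$. In particular $\lambda_j\in(0,1)$, $g_j>0$, and the $\theta_j$ are the angles of a triangle.

\begin{lemma}[Shift equations]\label{sines}
Under \eqref{range}, the ratio $\dfrac{m(\bb-\chi e_j,\bs)}{g_j\sin\theta_j}$ does not depend on $j$.
\end{lemma}

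\begin{proof}[Proof of Proposition \ref{steps}(a)]
At fixed $\bs$, the weight $\beta_j$ enters $\widehat m$ through the factor $\Gamma_b(\beta_j+bp)S_b(D_j)/\Gamma_b(P_j)$. By \eqref{shifts}, replacing $\beta_j$ with $\beta_j-\chi$ multiplies it by $\pi^{-1}\chi^{-\omega}g_j\sin\theta_j$. So $\rho(\bb-\chi e_j,\bs)$ does not depend on $j$.

Fix $s_j<0$ with $p>-\frac12$, and fix $P_3\in(0,b+2bp)$. On $\mathcal D$, $\rho$ is then an analytic function of $P_1$ in the interval $(0,Q+2bp-P_3)$, whose length exceeds $1/b$. It takes equal values at points of this interval that differ by $b$ or by $1/b$. Hence it extends to a $b$-periodic analytic function on $\R$. This extension also has period $1/b$, so it is constant.

Thus $(\partial_{\beta_1}-\partial_{\beta_2})\rho$ vanishes on an open subset of $\mathcal D$, and by analyticity on all of $\mathcal D$. The same argument applies to $(\partial_{\beta_2}-\partial_{\beta_3})\rho$. As $\mathcal D$ is convex, (a) follows.
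\end{proof}

To prove the lemma we introduce, for $t\in\HH$,
\[
W_t(x)=\frac{(t-x)^c}{|x|^{b\beta_1}|x-1|^{b\beta_2}},\qquad Z_j(t)=\int_{I_j}W_t\,dM_p,\qquad F(t)=\E\Big[\prod_jZ_j(t)^{s_j}\Big].
\]
By \eqref{range}, $|t|_+^{-c}|W_t|e^{-b^2(p-1)h}$ is at most twice the density defining the $L_j$. So $Z_j(t)$ is finite, and it lies in $\HH$. We prove the following in Section \ref{sec:BPZ}.

\begin{proposition}[BPZ equation]\label{BPZ}
Under \eqref{range}, $F$ is holomorphic on $\HH$ and
\begin{equation}\label{ode}
t(1-t)F''+\big[(1-\lambda_1)(1-t)-(1-\lambda_2)t\big]F'+\omega(\lambda_3-\omega)F=0 .
\end{equation}
\end{proposition}

\begin{proof}[Proof of Lemma \ref{sines}]
The solutions of \eqref{ode} on $\HH$ are spanned by
\[
{}_2F_1(-\omega,\lambda_3-\omega;1-\lambda_1;t)\quad\text{and}\quad t^{\lambda_1}\,{}_2F_1(\lambda_1-\omega,\lambda_1+\lambda_3-\omega;1+\lambda_1;t).
\]
For a solution $u$, let $g_1N_1$, $g_2N_2$, $g_3N_3$ be the limits of $u(t)$ at $0$, of $u(t)$ at $1$, and of $t^{-\omega}u(t)$ at $i\infty$. By Gauss's formulas \eqref{gauss}, the vectors $(N_1,N_2,N_3)$ of the two basic solutions are proportional to
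\[
\big(\sin\pi\lambda_1,\ \sin\pi(\lambda_2-\omega),\ e^{-i\pi\omega}\sin\pi(\lambda_3-\omega)\big)\quad\text{and}\quad\big(0,\ 1,\ e^{i\pi(\lambda_1-\omega)}\big).
\]
Since $\sin\pi(\lambda_3-\omega)=\sin\pi(\lambda_1+\lambda_2-\omega)$, both vectors satisfy
\begin{equation}\label{three}
N_3=e^{-i\pi\lambda_2}N_1+e^{i\pi(\lambda_1-\omega)}N_2 .
\end{equation}
So \eqref{three} holds for every solution, and in particular for $F$.

We compute the limits of $F$ along $t=i\epsilon$, $t=1+i\epsilon$ and $t=i/\epsilon$. For such $t$, the values of $W_t$ on one arc lie in a sector of opening $\pi/2$. Hence $|t|_+^{-c}|Z_j(t)|$ is bounded below by a constant times the mass of a fixed compact subinterval of $I_j$. As $s_j<0$, dominated convergence applies to the expectation as well as to each $Z_j(t)$. With $n_j=m(\bb-\chi e_j,\bs)/g_j$ it gives
\[
N_1=e^{i\pi c(s_2+s_3)}n_1,\qquad N_2=e^{i\pi cs_3}n_2,\qquad N_3=n_3 .
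\]
Now \eqref{three} reads $n_3=e^{-i\theta_2}n_1+e^{i\theta_1}n_2$. The $n_j$ are positive, so they are the sides of a triangle whose opposite angles are the $\theta_j$. The lemma is the law of sines for this triangle.
\end{proof}

\subsection{Dependence on the exponents}

\begin{proof}[Proof of Proposition \ref{steps}(b)]
Let $s_j<0$ and $p>-1$. By (a) we may compute $\rho$ at $\beta_2=2b$ and $\beta_1=\beta_3=\frac1b-bp$, which gives a point of $\mathcal D$. For $x,y>0$ define
\[
\nu^x(dz)=|z|^{-b\beta_1}|z-x|^{-2b^2}M(dz),\qquad \nu^{x,y}(dz)=|z-y|^{-2b^2}\nu^x(dz),
\]
so that $\nu^{x,y}=\nu^{y,x}$. Define also
\[
g(x,\nu)=\frac{\nu(-\infty,0)^{s_1}\nu(0,x)^{s_2}\nu(x,\infty)^{s_3}}{\nu(0,\infty)},\qquad
k(x,y)=\frac{\langle g(x,\nu^{x,y})\rangle}{(xy)^{b\beta_1}|x-y|^{2b^2}} .
\]
By Lemma \ref{rules}(ii), $k$ is homogeneous in $(x,y)$ of degree
\[
(p-1)\big[b(Q-bp+b)-b\beta_1-4b^2\big]-2b\beta_1-2b^2=-2 .
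\]
The substitution $y=1/x$ therefore gives $\int_0^\infty k(1,y)\,dy=\int_0^\infty k(x,1)\,dx$.

By Lemma \ref{rules}(iii), the left hand side is $\langle g(1,\nu^1)\,\nu^1(0,\infty)\rangle=m(\bb,\bs)$, and the right hand side is $\langle\int_0^\infty g(x,\nu^1)\,\nu^1(dx)\rangle$. Since $\nu^1$ has no atoms, the last integral is a beta integral in the variable $\nu^1(0,x)$. Thus
\[
m(\bb,\bs)=\frac{\Gamma(1+s_2)\Gamma(1+s_3)}{\Gamma(2+s_2+s_3)}\;\E\big[L_1^{s_1}(L_2+L_3)^{s_2+s_3}\big].
\]
This is $\Gamma(1+s_2)\Gamma(1+s_3)$ times a function of $(s_1,s_2+s_3)$. So is $\widehat m$, because for our choice of $\bb$
\[
S_b(\beta_1+bs_1+bs_2)\,S_b(b+bs_3)=S_b(\beta_3+bs_3+bs_1)\,S_b(b+bs_2)=1 .
\]
Hence $(\partial_{s_2}-\partial_{s_3})\rho$ vanishes on an open set, and so on $\mathcal D$. Lemma \ref{rules}(ii) with $T(x)=1-x$ shows that $m$ is invariant under the simultaneous exchanges $\beta_1\leftrightarrow\beta_2$ and $s_1\leftrightarrow s_3$. The same is true of $\widehat m$. Therefore $(\partial_{s_2}-\partial_{s_1})\rho=0$ as well.
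\end{proof}

\subsection{The normalization}\label{sec:norm}

\begin{proof}[Proof of Proposition \ref{steps}(c)]
By (b) we may take $\bs=(0,p,0)$. Then $m=\E[L_2^p]$, which does not involve $\beta_3$. By \eqref{phi}, $\widehat m$ becomes
\[
\Lambda(P_1,P_2,p)=\Big(\frac Kb\Big)^p\,\frac{\Gamma_b(\frac1b-bp)\Gamma_b(P_1-bp)\Gamma_b(P_2-bp)\Gamma_b(P_1+P_2-bp)}{\Gamma_b(\frac1b)\Gamma_b(P_1)\Gamma_b(P_2)\Gamma_b(P_1+P_2-2bp)} .
\]
By Lemma \ref{analytic}, the ratio $\E[L_2^p]/\Lambda$ is positive and analytic on the larger convex set where $P_1,P_2>0$ and $bp<\frac1b\wedge P_1\wedge P_2$. It depends only on $p$ on an open subset, hence everywhere. This extends $\rho(p)$ analytically to all $p<1/b^2$, and $\rho(0)=1$.

We first show that $\rho$ is periodic. For $0<p<1/b^2$ we have $M(0,1)^p=p\int_0^1M(0,x)^{p-1}M(dx)$. Parts (iii) and (ii) of Lemma \ref{rules} give
\[
\E\big[M(0,1)^p\big]=p\int_0^1x^{(p-1)(1-b^2p)}dx\;\;\E\Big[\Big(\int_0^1(1-y)^{-2b^2}M(dy)\Big)^{p-1}\Big],
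\]
and the factor in front of the last expectation equals $1/(b(Q-bp))$. On the other hand, with $u=Q-bp$, \eqref{shifts} gives
\[
\frac{\Lambda(Q,Q,p)}{\Lambda(Q,Q-2b,p-1)}=\frac{K\,\Gamma_b(Q-2b)}{b\,\Gamma_b(Q)}\cdot\frac{\Gamma_b(u)\Gamma_b(u+Q)}{\Gamma_b(u+b)\Gamma_b(u+\frac1b)}=\frac1b\cdot\frac1u .
\]
So $\rho(p)=\rho(p-1)$, and by analyticity this holds for all $p<1/b^2$.

Next we show that $\ln\rho$ is convex. Lemma \ref{rules}(i) with $J=[0,1]$ gives $\E[M(J)^p]=4^{b^2p(p-1)}\E[M^J(J)^p]$. Moments are log-convex, so $\partial_p^2\ln\E[M(J)^p]\ge4b^2\ln2$. By \eqref{second}, as $p\to-\infty$,
\[
\partial_p^2\ln\Lambda(Q,Q,p)=-4b^2\ln|bp|+4b^2\ln|2bp|+o(1)=4b^2\ln2+o(1).
\]
Hence $\liminf_{p\to-\infty}(\ln\rho)''\ge0$, and by periodicity $(\ln\rho)''\geq0$ everywhere. A periodic convex function is constant, so $\rho=1$.
\end{proof}

\section{The boundary two-point and three-point functions}\label{sec:H}

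\subsection{The exact formula $\mathcal I$}

We begin by rewriting \eqref{defI}. We keep the notation $P_j$ and $E_j=\frac{\bar\beta}2-\beta_j$, and set
\[
w=-bp,\qquad \tau_j=\sigma_j-\frac Q2,\qquad \xi_1=\frac{\beta_1}2+\sigma_{12},\qquad \xi_3=\frac{\beta_3}2+\sigma_{31}.
\]
Substitute $r=z-\xi_3$ and write $z'=w-z$. Expanding $\mathcal E$ gives
\[
\Theta:=\tfrac12\mathcal E+(\sigma_{23}-\tfrac{\beta_2}2)\,r=\tfrac12(wE_1-\beta_2z)-(\tau_1+\tau_3)z-(\tau_1+\tau_2)z' .
\]
Since $S_b(x)S_b(Q-x)=1$ and $\beta_j+bp=Q-E_j$, formula \eqref{defI} becomes
\begin{equation}\label{Isym}
\mathcal I=\frac{2\pi b\,\mathcal N\,S_b(E_2)}{\Gamma(-p)}\int_{\mathcal C}
\frac{S_b(z)S_b(P_3+z)S_b(\xi_3-z)}{S_b(\xi_3)}\,
\frac{S_b(z')S_b(P_1+z')S_b(\xi_1-z')}{S_b(\xi_1)}\,e^{i\pi\Theta}\frac{dz}i .
\end{equation}

\begin{lemma}\label{regular}
Suppose that the $\mu_j$ are nonzero and satisfy the half-space condition. Then $\mathcal I$ is holomorphic in $(\bb,\bm\sigma)$ near every point where $\overline H$ is defined. Moreover $E_1\mathcal I$ is holomorphic near the limit point in \eqref{defR}, where $E_1=0$.
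\end{lemma}

\begin{proof}
At these points $E_1\geq0$, $E_2,E_3>0$ and $w>-\frac1b$. Also $0<\beta_j=E_{j+1}+E_{j+2}<Q$ and $|\Re\sigma_{jk}|\le\frac1{2b}<\frac Q2$. We apply Lemma \ref{pinch} with $(a_j)=(0,P_3,\xi_1-w)$ and $(c_k)=(w,E_1,\xi_3)$. Its convergence condition is $\Re(\frac{\beta_2}2+\sigma_{32})<Q$, which holds. Five of the nine sums $a_j+c_k$, namely
\[
E_3,\quad Q-E_2=E_1+P_3,\quad \xi_1+P_1,\quad \xi_3+P_3,\quad Q-\tfrac{\beta_2}2+\sigma_{32},
\]
have positive real part. The others are $E_1,w,\xi_1,\xi_3$, and their real parts exceed $-\frac1b$. Now $\Gamma_b(\xi_j)/S_b(\xi_j)=\Gamma_b(Q-\xi_j)$ is holomorphic, and so is $\Gamma_b(w)/\Gamma(-p)$ by \eqref{shifts}. So is $\mathcal NS_b(E_2)$, by the first two expressions in \eqref{positive}. Hence $\mathcal I/\Gamma_b(E_1)$ is holomorphic.
\end{proof}

\subsection{Solving the boundary three-point function}

\begin{proof}[Proof of Theorem \ref{thH}, equation \eqref{eqH}]
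Assume first that the $\mu_j$ are positive, so that the $\tau_j$ are imaginary. Both sides are homogeneous of degree $p$ in the $\mu_j$, so we take $\tau_1=0$. Assume also that $P_1,P_3,w$ are positive and small. This defines an open set of weights, on which $\beta_2=P_1+P_3+2w$ is small.

Put $\ell_j=\mu_jL_j$ in the Mellin--Barnes formula \eqref{MB} and take expectations. Formula \eqref{eqm} extends by holomorphy to complex $s_j$ with negative real parts and sum $p$. With $x_j=-bs_j$ and \eqref{phi}, we get
\begin{equation}\label{double}
\overline H=\frac{2\pi b\,\mathcal N}{\Gamma(-p)}\iint e^{-2i\pi(\tau_2x_2+\tau_3x_3)}\prod_{j=1}^3S_b(x_j)S_b(D_j)\,\frac{dx_2}i\frac{dx_3}i ,
\end{equation}
where $\Re x_j=\frac w3$, $x_1=w-x_2-x_3$ and $D_j=E_j-x_{j+2}$.

Apply Lemma \ref{barnes} on the line $\Re z=\frac w2$, with $(a_1,a_2)=(P_3,-x_3)$ and $(c_1,c_2)=(E_1,w-x_2)$. The four sums $a_j+c_k$ are $Q-E_2$, $D_3$, $D_1$, $x_1$, and $\Sigma=\beta_2-x_2-x_3=Q-D_2$. Thus
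\begin{multline*}
S_b(x_1)\prod_jS_b(D_j)=S_b(E_2)\int S_b(P_3+z)S_b(z-x_3)S_b(P_1+z')S_b(z'-x_2)\\
\times e^{i\pi[wE_1-\beta_2z+x_3(P_3+z)-x_2(P_1+z')]}\frac{dz}i .
\end{multline*}
Insert this in \eqref{double}. By \eqref{decay}, each of the six double sines in the triple integral decays at rate at least $\pi(\frac Q2-\beta_2)$ in the imaginary part of its argument. The exponential grows at rate $O(\beta_2)$ in $|\Im z|+|\Im x_2|+|\Im x_3|$. For small $\beta_2$ we may therefore integrate first in $x_3$ and $x_2$. By \eqref{ram},
\begin{align*}
\int S_b(x_3)S_b(z-x_3)e^{i\pi yx_3}\frac{dx_3}i&=e^{\frac{i\pi}2yz}\,\frac{S_b(z)S_b(\xi_3-z)}{S_b(\xi_3)},& y&=P_3+z-2\tau_3,\\
\int S_b(x_2)S_b(z'-x_2)e^{i\pi y'x_2}\frac{dx_2}i&=e^{\frac{i\pi}2y'z'}\,\frac{S_b(z')S_b(\xi_1-z')}{S_b(\xi_1)},& y'&=-P_1-z'-2\tau_2 .
\end{align*}
Since $z(P_3+z)-z'(P_1+z')=\beta_2z-wE_1$, the exponents add up to $i\pi\Theta$. The line $\Re z=\frac w2$ is a valid contour $\mathcal C$, so we have obtained \eqref{Isym}.

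It remains to lift the restrictions. For positive $\mu_j$, Lemmas \ref{analytic} and \ref{regular} show that both sides of \eqref{eqH} are analytic in $\bb$ on the convex range of Definition \ref{def}. So they agree on this range. Next let the $\mu_j$ satisfy the half-space condition. Some $\mu_k$ lies in the open half-plane $\mathcal H$, so for $\bm\mu'\in\overline{\mathcal H}{}^3$ near $\bm\mu$,
\[
C^{-1}L_k\le|\mu_1'L_1+\mu_2'L_2+\mu_3'L_3|\le C(L_1+L_2+L_3).
\]
By dominated convergence, $\overline H$ is holomorphic on $\mathcal H^3$ and continuous at $\bm\mu$. Hence \eqref{eqH} extends from $(0,\infty)^3$ to $\mathcal H^3$, and then to $\bm\mu$.
\end{proof}

\subsection{Solving the boundary two-point function}

\begin{proof}[Proof of Theorem \ref{thH}, equation \eqref{eqR}]
With $\beta_1=\beta$, definition \eqref{defR} reads $\overline R=P_1^{-1}\lim_{E_1\downarrow0}E_1\overline H$. Suppose first that the $\mu_j$ are nonzero. By Lemma \ref{regular} the limit exists, and it is enough to compute $E_1\mathcal I$ at generic points of the hyperplane $E_1=0$. On this hyperplane
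\[
w=-P_1,\qquad E_2=Q-P_3,\qquad E_3=Q-P_2,\qquad \mathcal N=K^p\,\frac{\Gamma_b(Q+P_1)}{\Gamma_b(P_1)} .
\]
The contour in \eqref{Isym} is pinched at $z=0$ by $S_b(z)$ and $S_b(P_1+z')=S_b(E_1-z)$. Since $E_1S_b(E_1)\to\frac1{2\pi}$, Lemma \ref{pinch} gives
\[
\lim_{E_1\to0}E_1\mathcal I=\frac{bK^p\,\Gamma_b(-P_1)}{\Gamma(-p)\,\Gamma_b(P_1)}\,\frac{S_b(\xi_1+P_1)}{S_b(\xi_1)}\,e^{i\pi(\tau_1+\tau_2)P_1}.
\]
This yields \eqref{eqR}, because $S_b(\xi_1+P_1)=1/S_b(\frac\beta2-\sigma_{12})$ and, by \eqref{shifts}, $\Gamma_b(-P_1)/\Gamma(-p)=(2\pi)^{-\frac12}b^{-p-\frac12}\Gamma_b(\beta-b)$.

In particular $E_1\E[L^p]$ stays bounded, where $L=L_1+L_2+L_3$. Write $E_1\overline H=E_1\E[L^p(\sum\mu_jL_j/L)^p]$ and recall that $p\to P_1/b>0$. This shows that the functions $\bm\mu\mapsto E_1\overline H$ are equicontinuous on $\overline{\mathcal H}{}^3$. So the limit also exists when some $\mu_j$ vanish, and it is continuous there.
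\end{proof}

\section{The bulk-boundary correlator}\label{sec:G}

The bulk insertion contributes the factor $(x-i)^{-b\alpha}(x+i)^{-b\alpha}$. We move its two singularities to the real axis, where they become boundary insertions.

\begin{lemma}\label{GH}
Let $\alpha<\frac1b$, $\beta<Q$ and $p=\frac1b(Q-\alpha-\frac\beta2)<0$. With $\delta=bp(\frac\beta2-\alpha)$,
\[
\overline G(\alpha,\beta)=2^{\delta}e^{\frac{i\pi\delta}2}\;\overline H^{(\alpha,\alpha,\beta)}_{(1,\,e^{i\pi b\alpha},\,1)} .
\]
\end{lemma}

\begin{proof}
The assumptions imply $\alpha>\frac Q2$. For $\zeta\in\mathbb C\setminus(-\infty,0]$ set
\[
\Psi(\zeta)=\E\Big[\Big(\int_\R\big((x-\tfrac12)^2+\zeta\big)^{-b\alpha}M_p(dx)\Big)^p\Big].
\]
The argument of the integrand lies between $0$ and $-b\alpha\arg\zeta$, so it stays in a sector of opening $\pi b\alpha<\pi$. For bounded $\zeta$, the modulus of the integral is therefore at least a constant times $M(0,1)$. As $p<0$, it follows that $\Psi$ is holomorphic.

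For $\zeta>0$, Lemma \ref{rules}(ii) with $T(x)=\sqrt\zeta\,x+\frac12$ gives $\Psi(\zeta)=\zeta^{\delta/2}\,\overline G(\alpha,\beta)$. By holomorphy this holds for all $\zeta$. Now take $\zeta=-\frac14-i\epsilon$ and let $\epsilon\downarrow0$. The integrand is dominated by $|x(x-1)|^{-b\alpha}$. It converges to this function on $I_1\cup I_3$, and to $e^{i\pi b\alpha}$ times this function on $I_2$. So $\Psi(\zeta)$ tends to the stated value of $\overline H$, while $\zeta^{\delta/2}\to2^{-\delta}e^{-i\pi\delta/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thG}]
By Lemma \ref{analytic}, both sides of \eqref{eqG} are analytic on the convex range of the theorem. So we may work in the open range of Lemma \ref{GH}, which is not empty since $\frac1b>\frac Q2$. For the three-point function in that lemma,
\[
(\tau_1,\tau_2,\tau_3)=(0,\tfrac\alpha2,0),\quad \xi_1=0,\quad \xi_3=E_1=E_2=\tfrac\beta2,\quad E_3=\alpha-\tfrac\beta2,\quad P_1=\xi_3-w=Q-\alpha .
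\]
On the hyperplane $\xi_1=0$, the contour in \eqref{Isym} is pinched at $z'=0$ by $S_b(z')$ and $S_b(\xi_1-z')$. Lemma \ref{pinch} evaluates $\mathcal I$ at generic points of this hyperplane, and Lemma \ref{regular} extends the result to our parameters. For these, $\Theta=-\frac\delta2$ at $z'=0$. Hence
\begin{align*}
\overline G(\alpha,\beta)&=2^\delta\,\frac{2\pi b\,\mathcal N}{\Gamma(-p)}\,S_b(w)\,S_b(\alpha-\tfrac\beta2)\,S_b(Q-\alpha)^2\\
&=2^\delta K^p\;\frac{2\pi b\,\Gamma_b(w)}{\Gamma(-p)}\;\frac{\Gamma_b(\alpha-\frac\beta2)\Gamma_b(Q-\frac\beta2)^2}{\Gamma_b(Q-\beta)\Gamma_b(\alpha)^2\Gamma_b(Q)} .
\end{align*}
Finally $w+Q=\alpha+\frac\beta2$, and \eqref{shifts} gives $2\pi b\,\Gamma_b(w)/\Gamma(-p)=b^{-p(1-b^2)}\Gamma(1-b^2p)\Gamma_b(w+Q)$. This is \eqref{eqG}.
\end{proof}

\section{Proof of the BPZ differential equations}\label{sec:BPZ}

We use the notation of Section \ref{sec:shift}. Fix $t\in\HH$, and write $W=W_t$ and $f(Z)=\prod_jZ_j^{s_j}$. On each arc, $W$ takes its values in a sector of opening less than $\pi$. Hence for every positive measure $\nu$ that integrates $W$,
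\begin{equation}\label{sector}
\int_{I_j}|W|\,d\nu\le C\,\Big|\int_{I_j}W\,d\nu\Big|,
\end{equation}
with $C$ locally uniform in $t$. For bounded functions $u(x)$ and $\kappa(x,y)$, define
\begin{align*}
\mathcal A(u)&=\sum_j\E\Big[\partial_jf(Z)\int_{I_j}uW\,dM_p\Big],\\
\mathcal B(\kappa)&=\sum_{j,k}\E\Big[\partial_j\partial_kf(Z)\iint_{I_j\times I_k}\kappa(x,y)W(x)W(y)\,M_p(dx)M_p(dy)\Big].
\end{align*}
By \eqref{sector}, the quantities under these expectations are bounded by a constant times $|f(Z)|$. As $s_j<0$, this is in turn bounded by a product of negative powers of masses of fixed intervals. So $F$ is holomorphic and may be differentiated under the expectation. With $\phi(x)=1/(t-x)$,
\begin{equation}\label{derivs}
F'=c\,\mathcal A(\phi),\qquad F''=c(c-1)\,\mathcal A(\phi^2)+c^2\,\mathcal B(\phi\otimes\phi).
\end{equation}
Homogeneity of $f$ gives $\mathcal A(1)=pF$ and $\mathcal B(1)=p(p-1)F$.

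\begin{lemma}[Ward identity]\label{ward}
For $v(x)=\dfrac{x(x-1)}{t-x}$ one has $\displaystyle\mathcal A\Big(\frac{(vW)'}W\Big)=b^2\,\mathcal B\Big(\frac{v(x)-v(y)}{x-y}\Big)$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{BPZ}]
Write $v=t(t-1)\phi+1-t-x$ and $\ell=(\chi-\beta_1)(t-1)+(\chi-\beta_2)t$. Then
\begin{align*}
\frac{v(x)-v(y)}{x-y}&=t(t-1)\phi(x)\phi(y)-1,\\
\frac{(vW)'}W&=(1-c)\,t(t-1)\phi^2+b\ell\phi-(1+c-b\beta_1-b\beta_2).
\end{align*}
In particular both functions are bounded. For $c=b^2$ and for $c=1$, \eqref{derivs} gives
\[
(1-c)\mathcal A(\phi^2)-b^2\mathcal B(\phi\otimes\phi)=-\chi^{-2}F''.
\]
Lemma \ref{ward} thus reads
\[
\chi^{-2}t(1-t)F''+\chi^{-1}\ell F'+bp\,(\beta_1+\beta_2+bp-Q-\chi)F=0 .
\]
The last bracket equals $P_3-bp$ by \eqref{range}, and $\chi(\chi-\beta_j)=\lambda_j-1$. Multiplying by $\chi^2$ gives \eqref{ode}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{ward}]
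For $n\ge1$ let
\begin{equation}\label{Omega}
\Omega_n=\{x\in\R:\ e^{-n}\le|x|\le e^n,\ |x-1|\ge e^{-n}\}.
\end{equation}
Choose smooth functions $\psi_n$ with $\mathbf 1_{\Omega_n}\le\psi_n\le\mathbf 1_{\Omega_{n+1}}$ and $|v\psi_n'|\le C$ uniformly in $n$. This is possible because $v$ vanishes at $0$ and $1$ and grows linearly. Fix an integer $N>1/p_*(\bb)$.

\smallskip\noindent\textbf{Step 1.} We prove the identity with $W$ replaced by $U=\psi_n^NW$, also in the definition of the $Z_j$. Every term is homogeneous of degree $p$ in the measure. By Lemma \ref{rules}(i) we may therefore replace $M_p$ with $M^J$, where $J$ contains $\Omega_{n+1}$ in its interior.

Convolve the field on $J$ with a smooth bump at scale $\epsilon$. Call $X_\epsilon$ the result and $M^\epsilon$ its normalized exponential. On the support of $U$, the covariance of $X_\epsilon$ is $\Cov_\epsilon(x-y)$ for a smooth even function $\Cov_\epsilon$. By scaling, $x\Cov_\epsilon'(x)$ is bounded uniformly in $\epsilon$, and it tends to $-2$ uniformly away from $0$. Put $Z_j=\int_{I_j}U\,dM^\epsilon$. An ordinary integration by parts followed by a Gaussian one gives
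\begin{align*}
\sum_j\E\Big[\partial_jf\int_{I_j}(vU)'\,dM^\epsilon\Big]
&=-b\sum_j\E\Big[\partial_jf\int_{I_j}vUX_\epsilon'\,dM^\epsilon\Big]\\
&=-b^2\sum_{j,k}\E\Big[\partial_j\partial_kf\iint_{I_j\times I_k}v(x)\Cov_\epsilon'(x-y)U(x)U(y)\,M^\epsilon(dx)M^\epsilon(dy)\Big].
\end{align*}
There is no diagonal term because $\Cov_\epsilon'(0)=0$. Symmetrizing replaces $-v(x)\Cov_\epsilon'(x-y)$ with $-\frac12(v(x)-v(y))\Cov_\epsilon'(x-y)$. This kernel is uniformly bounded, and it converges to $\frac{v(x)-v(y)}{x-y}$ uniformly away from the diagonal. As $M^J$ has no atoms, the quantities under the first and last expectations converge in probability. They are uniformly integrable by \eqref{sector}, \eqref{moments} and H\"older's inequality. Letting $\epsilon\to0$ proves the identity for $U$.

\smallskip\noindent\textbf{Step 2.} We let $n\to\infty$. Write $Z_{j,n}=\int_{I_j}\psi_n^NW\,dM_p$. By \eqref{sector}, $|Z_{j,n}|\ge C^{-1}M(I_j\cap\Omega_1)$. So the terms in which $\psi_n$ is not differentiated converge to those of the lemma, by the domination used for \eqref{derivs}. For the remaining term, H\"older's inequality gives
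\[
\frac1{|Z_{j,n}|}\int_{I_j}|v(\psi_n^N)'W|\,dM_p\le C\,|Z_{j,n}|^{-1/N}\Big(\int_{I_j\setminus\Omega_n}|W|\,dM_p\Big)^{1/N}.
\]
The last integral tends to $0$ and is at most $CL_j$. Since $1/N<p_*(\bb)$, the contribution of this term vanishes by dominated convergence.
\end{proof}

\section{Appendix}

\subsection{Useful facts in probability}\label{sec:facts}

We quote the following standard properties of GMC, see \cite{RV,BP}. They hold for $M$ and for $M^J$.
\begin{itemize}
\item The mollified measures $M^\epsilon$ converge weakly in probability, and in $L^1$ against continuous functions of compact support. The limit has no atoms and has mean $dx$. For every compact interval $I$ of positive length and every real $q<1/b^2$,
\begin{equation}\label{moments}
\sup_\epsilon\E[M^\epsilon(I)^q]<\infty\qquad\text{and}\qquad\E[M(I)^q]<\infty .
\end{equation}
\item Let $Y$ be centered and jointly Gaussian with $X$, with $\E[X(x)Y]$ continuous in $x$. Weighting the probability by $e^{Y-\E[Y^2]/2}$ amounts to multiplying $M$ by $e^{b\E[X(\cdot)Y]}$ (Girsanov). Similarly, for $g\geq0$,
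\begin{equation}\label{root}
\E\int g(x,M)\,M(dx)=\int\E\big[g(x,e^{b^2\Cov(\cdot,x)}M)\big]\,dx .
\end{equation}
\end{itemize}
We also use that $\E[(L_1+L_2+L_3)^q]<\infty$ for $q<p_*(\bb)$, see \cite[Lemma 3.10]{DKRV} and \cite[Corollary 3.10]{HRV}. This bound is already needed to state Definition \ref{def}.

\begin{proof}[Proof of Lemma \ref{rules}]
Let $Y$ be an average of $X$ and put $k(x)=\E[X(x)Y]$. On $\R$, the field $X-Y$ has covariance $-2\ln|x-y|+\tilde h(x)+\tilde h(y)$ with $\tilde h=h-k+\frac12\E[Y^2]$. Its chaos is $\tilde M=e^{-bY-b^2(\tilde h-h)}M$. By homogeneity and Girsanov's theorem,
\begin{align*}
\E\big[f(e^{-b^2(p-1)\tilde h}\tilde M)\big]&=\E\big[e^{-pbY}f(e^{b^2h-b^2p\tilde h}M)\big]\\
&=e^{\frac12p^2b^2\E[Y^2]}\,\E\big[f(e^{b^2h-b^2p(\tilde h+k)}M)\big]=\langle f(M)\rangle .
\end{align*}
For (i), let $Y$ be the average against the arcsine law of $J$. The integral of $\ln|x-\cdot|$ against this law equals $\ln(|J|/4)$ for all $x\in J$. Hence $\tilde h=\ln(|J|/4)$ on $J$.

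For (ii), let $Y$ be the average over the semicircle with diameter $T^{-1}[-1,1]$. Then $\tilde h=h\circ T-\ln|r|$, so $X-Y$ has the law of $X\circ T$ on $\R$. Hence $M$ has the law of $|r|\,T_*\tilde M$, and $M_p$ has the law of $|r|^{1-b^2(p-1)}T_*(e^{-b^2(p-1)\tilde h}\tilde M)$. It remains to note that $p(1-b^2(p-1))=bp(Q-bp)$.

Part (iii) follows from \eqref{root}. Indeed $e^{b^2\Cov(\cdot,x)}M_p=e^{b^2h(x)}|\cdot-x|^{-2b^2}M_{p-1}$, and by homogeneity the factor $e^{b^2h(x)}$ cancels the density of $M_p(dx)$.
\end{proof}

\begin{lemma}\label{cont}
The variable $\int u\,dM$ depends continuously in $L^1(\mathbb P)$ on $(b,u)\in(0,1)\times L^1(dx)$.
\end{lemma}

\begin{proof}
We have $\E|\int u\,dM|\le\|u\|_{L^1}$, so it suffices to vary $b$ for a fixed continuous $u$ of compact support. The Ornstein--Uhlenbeck semigroup of $X$ at time $s$ maps $\int u\,dM^\epsilon$ with parameter $b_1$ to the same variable with parameter $e^{-s}b_1$. This passes to the limit $\epsilon\to0$ in $L^1(\mathbb P)$, where the semigroup is strongly continuous.
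\end{proof}

\subsection{Analytic continuation}

Let $(z_1,z_2,z_3,z_4)=(0,1,\infty,i)$ and $\Cov_k=\Cov(\cdot,z_k)$, with $\Cov_3=h$. Note that $\Cov_4$ is bounded on $\R$. For $\ba\in(-\infty,Q)^3\times\R$, put
\[
L_j(\ba)=\int_{I_j}e^{\frac b2\sum_ka_k\Cov_k-h}\,dM .
\]
The choice $\ba=(\bb,0)$ gives the $L_j$. For $\ba=(0,0,\beta,2\alpha)$, their sum is the integral defining $\overline G$.

\begin{lemma}\label{analytic}
Fix $\mu_1,\mu_2,\mu_3>0$ and let $f_{\bs}(L)=L_1^{s_1}L_2^{s_2}L_3^{s_3}(\mu_1L_1+\mu_2L_2+\mu_3L_3)^{s_4}$. Then $\E[f_{\bs}(L(\ba))]$ is real analytic in $(\ba,\bs)$ on the set where $\sum_{j=1}^4\max(s_j,0)<p_*(a_1,a_2,a_3)$.
\end{lemma}

\begin{proof}
Fix a point of this set. Let $L^n(\ba)$ be the masses restricted to the set $\Omega_n$ of \eqref{Omega}, and write $f_n=f_{\bs}(L^n(\ba))$. Let $Y_{k,n}$ be the average of $X$ over $\{|z-z_k|=e^{-n}\}\cap\HH$, or over $\{|z|=e^n\}\cap\HH$ if $k=3$. Its variance is $O(n)$. By the mean value property, $\E[X(x)Y_{k,n}]=\Cov_k(x)+d_{k,n}$ for $x\in\Omega_n$, with bounded constants $d_{k,n}$.

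For $\bm\delta\in\R^4$ and $n'\ge n$, Girsanov's theorem and homogeneity give
\[
\Phi_n(\bm\delta,\bs):=\E\big[f_{\bs}(L^n(\ba+\bm\delta))\big]=\E[V_{n'}f_n],\qquad
V_{n}=e^{\frac12\bm\delta\cdot Y_{n}-\frac18\E[(\bm\delta\cdot Y_{n})^2]-\frac b2(\bm\delta\cdot d_{n})\sum_js_j}.
\]
This extends $\Phi_n$ holomorphically to complex $(\bm\delta,\bs)$ near the given point, and
\[
\Phi_{n+1}-\Phi_n=\E[V_{n+1}(f_{n+1}-f_n)].
\]

For small $\epsilon>0$, let $\overline L=\sum_jL_j(\ba+(\epsilon,\epsilon,\epsilon,0))$ and $\underline L=\min_jL^1_j(\ba)$. The function $\Cov_1+\Cov_2+\Cov_3$ is bounded below, and outside $\Omega_n$ it is at least $2n-C$. Hence $\underline L\le L^n_j\le C\overline L$ and $L_j^{n+1}-L_j^n\le Ce^{-b\epsilon n}\overline L$. With $S_\pm=\sum_j\max(\pm\Re s_j,0)$, the mean value inequality gives, for every $\eta\in(0,1)$,
\[
|f_{n+1}-f_n|\le C\,\overline L^{\,S_+}\underline L^{-S_-}\min\big(1,e^{-b\epsilon n}\,\overline L/\underline L\big)\le C\,e^{-\eta b\epsilon n}\;\overline L^{\,S_++\eta}\,\underline L^{-S_--\eta}.
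\]
If $\epsilon$, $\eta$ and $q-1>0$ are small, the moment bounds of Section \ref{sec:facts} yield $\|f_{n+1}-f_n\|_q\le Ce^{-\eta b\epsilon n}$, locally uniformly in $\bs$. For the conjugate exponent $q'$ we have $\|V_n\|_{q'}\le Ce^{C|\bm\delta|^2n}$. By H\"older's inequality, $\Phi_n$ converges uniformly on a small complex neighborhood. At real points the limit is $\E[f_{\bs}(L(\ba+\bm\delta))]$, by dominated convergence.
\end{proof}

\subsection{Special functions}\label{sec:special}

\subsubsection{Classical formulas}

We use Gauss's evaluation at $1$ and its counterpart at infinity \cite[Chapter 2]{AAR}. For real parameters with $C>0$, $C>A+B$ and $B>A$,
\begin{equation}\label{gauss}
{}_2F_1(A,B;C;1)=\frac{\Gamma(C)\Gamma(C-A-B)}{\Gamma(C-A)\Gamma(C-B)},\qquad
\lim_{t\to i\infty}(-t)^A\,{}_2F_1(A,B;C;t)=\frac{\Gamma(C)\Gamma(B-A)}{\Gamma(B)\Gamma(C-A)} .
\end{equation}
Mellin inversion of Dirichlet's beta integral gives, for $\ell_j>0$ and $p<0$,
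\begin{equation}\label{MB}
\Gamma(-p)(\ell_1+\ell_2+\ell_3)^p=\iint_{\Re s_j=p/3}\ \prod_{j=1}^3\Gamma(-s_j)\ell_j^{s_j}\,\frac{ds_2\,ds_3}{(2i\pi)^2},\qquad s_1=p-s_2-s_3 .
\end{equation}

\subsubsection{The double gamma function}

For $\Re x>0$ one defines
\[
\ln\Gamma_b(x)=\int_0^\infty\frac{dt}t\bigg[\frac{e^{-xt}-e^{-Qt/2}}{(1-e^{-bt})(1-e^{-t/b})}-\frac{(\frac Q2-x)^2}2e^{-t}+\frac{x-\frac Q2}t\bigg].
\]
The function $\Gamma_b$ extends meromorphically to $\mathbb C$, with no zeros and with poles at $-nb-n'/b$ for integers $n,n'\ge0$. For $\chi\in\{b,1/b\}$,
\begin{equation}\label{shifts}
\frac{\Gamma_b(x)}{\Gamma_b(x+\chi)}=\frac{\Gamma(\chi x)\,\chi^{\frac12-\chi x}}{\sqrt{2\pi}},\qquad S_b(x+\chi)=2\sin(\pi\chi x)\,S_b(x).
\end{equation}
In particular $S_b(x)\sim\frac1{2\pi x}$ at $0$, and the poles with $x>-\frac1b$ are simple. Uniformly in vertical strips,
\begin{equation}\label{decay}
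|S_b(x)|\sim e^{-\pi(\frac Q2-\Re x)|\Im x|}\qquad\text{as }|\Im x|\to\infty .
\end{equation}
Differentiate the defining integral twice and use $t/((1-e^{-bt})(1-e^{-t/b}))=1/t+O(1+t)$. This gives, as $x\to+\infty$,
\begin{equation}\label{second}
(\ln\Gamma_b)''(x)=\int_0^\infty\frac{e^{-xt}-e^{-t}}t\,dt+O(1/x)=-\ln x+O(1/x).
\end{equation}

\subsubsection{Some useful integrals}

The one integral of double sines that we quote is the Fourier transform formula of \cite{FKV,PT2}, see also \cite[Appendix C]{Rui}:
\begin{equation}\label{ram}
\int S_b(a+z)S_b(c-z)e^{i\pi yz}\frac{dz}i=e^{\frac{i\pi}2y(c-a)}S_b(a+c)\,S_b\Big(\frac{Q-a-c+y}2\Big)S_b\Big(\frac{Q-a-c-y}2\Big).
\end{equation}
It holds on any vertical line for which the arguments of all five double sines have positive real part. The next identity is a known consequence, which we derive as in \cite[Section 5]{Vol}.

\begin{lemma}\label{barnes}
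Let $\Sigma=a_1+a_2+c_1+c_2$ satisfy $\Re\Sigma<\frac Q2$. On a vertical line where the $a_j+z$ and $c_j-z$ have positive real part,
\[
\int e^{-i\pi\Sigma z}\prod_{j=1}^2S_b(a_j+z)S_b(c_j-z)\,\frac{dz}i=e^{i\pi(a_1a_2-c_1c_2)}\,S_b(Q-\Sigma)\prod_{j,k=1}^2S_b(a_j+c_k).
\]
\end{lemma}

\begin{proof}
After translating $z$, we may assume that the line is $i\R$. Put $\Sigma_j=a_j+c_j$. By \eqref{ram},
\[
S_b(a_1+z)S_b(c_1-z)=S_b(\Sigma_1)\int_{i\R}S_b(\tfrac{Q-\Sigma_1}2+x)\,S_b(\tfrac{Q-\Sigma_1}2-x)\,e^{i\pi(a_1-c_1+2z)x}\frac{dx}i .
\]
Insert this in the integral. Since $|e^{2i\pi zx}|=1$, we may integrate first in $z$, using \eqref{ram} with $y=2x-\Sigma$. One of the resulting factors is $S_b(\frac{Q+\Sigma_1}2-x)$, which cancels $S_b(\frac{Q-\Sigma_1}2+x)$. We are left with
\[
S_b(\Sigma_1)S_b(\Sigma_2)\,e^{\frac{i\pi}2\Sigma(a_2-c_2)}\int_{i\R}S_b(\tfrac{Q-\Sigma_2-\Sigma}2+x)\,S_b(\tfrac{Q-\Sigma_1}2-x)\,e^{i\pi(a_1-c_1+c_2-a_2)x}\frac{dx}i .
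\]
A third use of \eqref{ram} gives the result.
\end{proof}

We finish with the usual description of a pinched contour.

\begin{lemma}\label{pinch}
Let $\mathcal J=\int e^{i\pi yz}\prod_{j=1}^3S_b(a_j+z)S_b(c_j-z)\frac{dz}i$, where the contour has the poles of the $S_b(a_j+z)$ on its left and those of the $S_b(c_j-z)$ on its right. Then $\mathcal J/\prod_{j,k}\Gamma_b(a_j+c_k)$ is holomorphic in the region
\[
|\Re y|<3Q-\sum_j\Re(a_j+c_j),\qquad \Re(a_j+c_k)>-\frac1b\quad\text{for all }j,k .
\]
At a generic point of a hyperplane $a_j+c_k=0$, the ratio $\mathcal J/S_b(a_j+c_k)$ is the value at $z=-a_j$ of the integrand with the factors $S_b(a_j+z)S_b(c_k-z)$ removed.
\end{lemma}

\begin{proof}
The integral converges locally uniformly by \eqref{decay}. So it is holomorphic except where a left pole meets a right pole. In our region, each factor has at most a simple pole at a meeting point. Near such a point, the integrand is a holomorphic function divided by $\prod_j(z-l_j)\prod_k(z-r_k)$, where $l_j$ and $r_k$ are the left and right poles involved.

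Move the contour across the $l_j$ at each meeting point. The new integral is holomorphic in the parameters. The sum of the residues at a meeting point is a divided difference at the $l_j$, and it becomes holomorphic after multiplication by $\prod_{j,k}(l_j-r_k)$. Each $l_j-r_k$ divides $1/\Gamma_b(a_j+c_k)$, which proves the first claim. At a generic point of $a_j+c_k=0$, only the pole $z=-a_j$ is crossed. The second claim follows because $S_b$ has residue $\frac1{2\pi}$ at $0$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AAR} G. Andrews, R. Askey, R. Roy, \emph{Special Functions}, Cambridge University Press, 1999.
\bibitem{AHS} M. Ang, N. Holden, X. Sun, Integrability of SLE via conformal welding of random surfaces, arXiv:2104.09477.
\bibitem{ARSZ} M. Ang, G. Remy, X. Sun, T. Zhu, Derivation of all structure constants for boundary Liouville CFT, arXiv:2305.18266.
\bibitem{Aom} K. Aomoto, Jacobi polynomials associated with Selberg integrals, \emph{SIAM J. Math. Anal.} 18 (1987).
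\bibitem{BPZ} A. Belavin, A. Polyakov, A. Zamolodchikov, Infinite conformal symmetry in two-dimensional quantum field theory, \emph{Nucl. Phys. B} 241 (1984).
\bibitem{BP} N. Berestycki, E. Powell, \emph{Gaussian Free Field and Liouville Quantum Gravity}, Cambridge University Press, 2025.
\bibitem{Car} J. Cardy, Conformal invariance and surface critical behavior, \emph{Nucl. Phys. B} 240 (1984).
\bibitem{DKRV} F. David, A. Kupiainen, R. Rhodes, V. Vargas, Liouville quantum gravity on the Riemann sphere, \emph{Comm. Math. Phys.} 342 (2016).
\bibitem{DF} V. Dotsenko, V. Fateev, Four-point correlation functions and the operator algebra in 2D conformal invariant theories with central charge $c\le1$, \emph{Nucl. Phys. B} 251 (1985).
\bibitem{FKV} L. Faddeev, R. Kashaev, A. Volkov, Strongly coupled quantum discrete Liouville theory I: algebraic approach and duality, \emph{Comm. Math. Phys.} 219 (2001).
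\bibitem{FZZ} V. Fateev, A. Zamolodchikov, Al. Zamolodchikov, Boundary Liouville field theory I. Boundary state and boundary two-point function, arXiv:hep-th/0001012.
\bibitem{FW} P. Forrester, S. O. Warnaar, The importance of the Selberg integral, \emph{Bull. Amer. Math. Soc.} 45 (2008).
\bibitem{FB} Y. Fyodorov, J.-P. Bouchaud, Freezing and extreme-value statistics in a random energy model with logarithmically correlated potential, \emph{J. Phys. A} 41 (2008).
\bibitem{Hos} K. Hosomichi, Bulk-boundary propagator in Liouville theory on a disc, \emph{JHEP} 11 (2001) 044.
\bibitem{HRV} Y. Huang, R. Rhodes, V. Vargas, Liouville quantum gravity on the unit disk, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 54 (2018).
\bibitem{KRV} A. Kupiainen, R. Rhodes, V. Vargas, Integrability of Liouville theory: proof of the DOZZ formula, \emph{Ann. of Math.} 191 (2020).
\bibitem{Ost} D. Ostrovsky, On Barnes beta distributions and applications to the maximum distribution of the 2D Gaussian free field, \emph{J. Stat. Phys.} 164 (2016).
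\bibitem{Pol} A. Polyakov, Quantum geometry of bosonic strings, \emph{Phys. Lett. B} 103 (1981).
\bibitem{PT2} B. Ponsot, J. Teschner, Clebsch--Gordan and Racah--Wigner coefficients for a continuous series of representations of $\mathcal U_q(\mathfrak{sl}(2,\R))$, \emph{Comm. Math. Phys.} 224 (2001).
\bibitem{PT} B. Ponsot, J. Teschner, Boundary Liouville field theory: boundary three point function, \emph{Nucl. Phys. B} 622 (2002).
\bibitem{Remy} G. Remy, The Fyodorov--Bouchaud formula and Liouville conformal field theory, \emph{Duke Math. J.} 169 (2020).
\bibitem{RZint} G. Remy, T. Zhu, The distribution of Gaussian multiplicative chaos on the unit interval, \emph{Ann. Probab.} 48 (2020), arXiv:1804.02942.
\bibitem{RZ} G. Remy, T. Zhu, Integrability of boundary Liouville conformal field theory, \emph{Comm. Math. Phys.} 395 (2022), arXiv:2002.05625.
\bibitem{RV} R. Rhodes, V. Vargas, Gaussian multiplicative chaos and applications: a review, \emph{Probab. Surveys} 11 (2014).
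\bibitem{Rui} S. Ruijsenaars, A relativistic conical function and its Whittaker limits, \emph{SIGMA} 7 (2011), arXiv:1111.0115.
\bibitem{Tes} J. Teschner, On the Liouville three-point function, \emph{Phys. Lett. B} 363 (1995).
\bibitem{Vol} A. Volkov, Noncommutative hypergeometry, \emph{Comm. Math. Phys.} 258 (2005), arXiv:math/0312084.
\end{thebibliography}

\end{document}
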